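\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\numberwithin{equation}{nul}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\NK}{\mathit{NK}}
\newcommand{\THH}{\mathrm{THH}}
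\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{Tmf}}
\newcommand{\BP}[1]{\mathrm{BP}\langle{#1}\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Localization in $K$-theory for structured ring spectra without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Quillen's localization sequence \cite[\S 5]{quillen} describes what happens to the $K$-theory of a regular noetherian ring when an element is inverted. Barwick and Lawson \cite{BL}, building on the d\'evissage theorem of Blumberg and Mandell \cite{BM} and on the Theorem of the Heart \cite{heart}, gave a counterpart for a connective $E_1$ ring $\Lambda$. Let $L$ be the finite localization of left $\Lambda$-modules away from the perfect modules that are \emph{truncated}, i.e., have only finitely many nonzero homotopy groups. If $\Lambda$ is left coherent, $\pi_0\Lambda$ is a regular commutative ring, and $H\pi_0\Lambda$ is a perfect $\Lambda$-module, then
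\begin{equation}\tag{$\ast$}\label{eq:main}
K(\pi_0\Lambda)\to K(\Lambda)\to K(L\Lambda)
\end{equation}
is a fiber sequence of infinite loop spaces. In this paper we remove the coherence hypothesis, and we determine the optimal range of degrees in which \eqref{eq:main} remains exact.

Later work has concentrated on negative degrees. When $\pi_0\Lambda$ is regular noetherian, \eqref{eq:main} is a fiber sequence of nonconnective spectra by the vanishing theorem of Antieau, Gepner and Heller \cite{AGH}. Burklund and Levy \cite{BuLe} proved a general d\'evissage theorem for \emph{unipotent} functors, and Efimov \cite{Ef} recently extended it to a sharp range of negative degrees, and to all degrees for homotopy $K$-theory. For a regular coherent $\pi_0\Lambda$, his theorems give exactness of \eqref{eq:main} in degrees $\geq -2$, and further down if $\pi_{\ast}\Lambda$ has a gap above degree $0$. To apply any of these results to $\Perf(\pi_0\Lambda)$, one needs truncations of perfect complexes to be perfect, that is, one needs $\pi_0\Lambda$ to be regular \emph{and coherent}. This already fails for the integral group ring of a product of two nonabelian free groups.

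We ask instead that truncations can be approximated. Call a ring \emph{$d$-regular} if every map from a perfect complex to a complex with homology in degrees $\leq 0$ factors through a perfect complex with homology in degrees $\leq d$. The $0$-regular rings are the regular coherent ones. Every ring of weak global dimension $\leq d$ is $d$-regular, and so is every ring of global dimension $\leq d+1$.

Our main result (Theorem \ref{thm:loc}) is the following. Suppose that $H\pi_0\Lambda$ is a perfect $\Lambda$-module, that $\pi_0\Lambda$ is $d$-regular, and that $\pi_i\Lambda=0$ for $0<i<n$; the last condition is empty for $n=1$. Then
\begin{equation*}
K_j(\pi_0\Lambda)\to\pi_j\fib\bigl(K(\Lambda)\to K(L\Lambda)\bigr)\quad\text{is}\quad
\begin{cases}
\text{bijective}&\text{for }j\geq d-n-1,\\
\text{injective}&\text{for }j=d-n-2.
\end{cases}
\end{equation*}
So \eqref{eq:main} is a fiber sequence of infinite loop spaces whenever $d\leq n+1$, for instance whenever $\pi_0\Lambda$ has weak global dimension $\leq 2$ or global dimension $\leq 3$. For homotopy $K$-theory it is a fiber sequence of spectra, whatever $d$ is (Corollary \ref{cor:KH}). The case $d=0$ of these statements follows from Efimov's theorems; the cases $d>0$ are new.

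For example, if $\Gamma$ is \emph{any} group of homological dimension $c<\infty$, then
\begin{equation*}
K(\ZZ[\Gamma])\to K(\ko[\Gamma])\to K(\KO[\Gamma])
\end{equation*}
is exact in degrees $\geq c-2$, and likewise for $\tmf$. The same d\'evissage shows that $\NK_j(R)=0$ for every $d$-regular ring $R$ and every $j\geq d$.

One would like to have \eqref{eq:main} as a fiber sequence of spectra for all regular coherent $\pi_0\Lambda$, and as a fiber sequence of spaces for all $\pi_0\Lambda$ of finite global dimension. Both statements are false. For every $d\geq 0$ and $n\geq 1$ we construct a $\Lambda$ for which the map above fails to be surjective in degree $d-n-2$ (Corollary \ref{cor:sharp}). Efimov had shown that his bound is sharp for abstract categories with $t$-structures; the point here is to realize the failure by rings. The construction also gives a ring of finite global dimension with $\NK_1\neq 0$, which disproves Vogel's conjecture on Nil groups \cite[\S 4]{Bihler}.

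The proof of the main result starts from a truncation argument for $K_0$, which is where $d$-regularity is used. We then factor a unipotent functor as an infinite tower, each step of which trades one degree of $K$-theory for one degree of coconnectivity. Such a tower is due to Efimov \cite{Ef}, and we build it from the lax pullbacks of Land and Tamme \cite{LT}. Efimov uses it to reduce to a refined Theorem of the Heart, which is not available here. We use it to reduce everything to $K_0$, so neither that theorem nor Quillen's d\'evissage is needed. The passage to homotopy $K$-theory follows Efimov's induction. In the introduction to \cite{Ef} he asks for an extension of his results to $t$-structures that are coherent only up to a bounded shift. Our $d$-regularity is a version of that condition for compactly generated categories; we do not treat general dualizable categories.


\section{Regularity}

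Small stable $\infty$-categories, and quotients of them, are taken to be idempotent complete, and $\map$ denotes a mapping spectrum. We use the same letter for an exact functor and its extension to ind-objects. Localizing invariants are assumed to preserve filtered colimits, and $K$ is nonconnective $K$-theory \cite{BGT}. A spectrum is \emph{$a$-truncated} if its homotopy vanishes above degree $a$.

A set $\sG$ of objects of a small stable $\infty$-category $\sC$ generates a $t$-structure on $\Ind\sC$ \cite[Pr. 1.4.4.11]{HA}. We write $V\leq a$ for $V\in(\Ind\sC)_{\leq a}$, and similarly $V\geq a$. Thus $V\leq a$ if and only if $\map(X,V)$ is $a$-truncated for all $X\in\sG$. This condition is stable under filtered colimits. We always assume that $\sG$ has been chosen so that every object of $\sC$ is bounded.

\begin{dfn}
An object $V\in\Ind\sC$ is \emph{$d$-approximable} if every map $X\to V$ with $X\in\sC$ factors through some $Z\in\sC$ with $Z\leq d$. For $d\geq 0$, we call $\sC$ \emph{$d$-regular} if every $V\leq 0$ is $d$-approximable. An ordinary ring $R$ is \emph{$d$-regular} if the $\infty$-category $\Perf(R)$ of perfect left modules is so, with $\sG=\{R\}$.
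\end{dfn}

If $\sC$ is $0$-regular and $X\in\sC$, then $X\to\tau_{\leq 0}X$ factors through a compact $Z\leq 0$, and so $\tau_{\leq 0}X$ is a retract of $Z$. Hence $0$-regularity says exactly that the $t$-structure restricts to $\sC$. For a ring, this means that it is left coherent and its finitely presented modules have finite projective dimension.

\begin{lem}\label{lem:approx}
The $d$-approximable objects are closed under filtered colimits and extensions. Let $F\colon\sC\to\sD$ be $t$-exact on ind-objects, and let $V$ be $d$-approximable. Then any map $W\to FV$ with $W\in\sD$ factors through $F(Z\to V)$ for some $Z\in\sC$ with $Z\leq d$. In particular $FV$ is $d$-approximable.
\begin{proof}
Let $V'\to V\to V''$ be a fiber sequence whose outer terms are $d$-approximable, and let $X\to V$ be given. Factor $X\to V''$ through a compact $Z''\leq d$, and put $Y=\fib(X\to Z'')$. Factor the induced map $Y\to V'$ through a compact $Z'\leq d$. Then $X\to V$ factors through $X\sqcup_YZ'$, which is an extension of $Z''$ by $Z'$. The other claims follow from compactness.
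\end{proof}
\end{lem}

\begin{prp}\label{prp:rings}
Let $R$ be a ring.
\begin{enumerate}[(i)]
\item If $R$ has weak global dimension $\leq d$, then it is $d$-regular.
\item If $R$ has left global dimension $\leq d+1$, then it is $d$-regular.
\item If $R$ is $d$-regular and $\Gamma$ is a group of homological dimension $\leq c$, then $R[\Gamma]$ is $(d+c)$-regular.
\end{enumerate}
\begin{proof}
A complex $V\leq 0$ is the colimit of its truncations $\tau_{\geq -i}V$, so by Lemma \ref{lem:approx} it suffices to approximate an ordinary module $M$. Flat modules are $0$-approximable by Lazard's theorem. In case (i), $M$ is an iterated extension of objects $\Sigma^iP_i$ with $P_i$ flat and $0\leq i\leq d$.

In case (ii) the same holds, except that $P_d$ has projective dimension $\leq 1$. It is then the cokernel of an injection of free modules. Restricting to finite subsets of the bases writes it as a filtered colimit of modules that are perfect, so it too is $0$-approximable.

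For (iii), tensor $M$ over $\ZZ$ with a flat $\ZZ[\Gamma]$-resolution of $\ZZ$ of length $c$. This resolves $M$ by filtered colimits of finite sums of copies of $\ZZ[\Gamma]\otimes M\cong R[\Gamma]\otimes_RM$. These are $d$-approximable by Lemma \ref{lem:approx}.
\end{proof}
\end{prp}

The functors to which d\'evissage applies are the following; the name comes from \cite{BuLe}. For an exact functor $F\colon\sC\to\sD$, an object $X\in\sC$, and $V\in\Ind\sC$, put
\begin{equation*}
B_F(X,V)=\cof\bigl(\map(X,V)\to\map(FX,FV)\bigr).
\end{equation*}
Write $G$ for the right adjoint of $F$ on ind-objects; it preserves colimits.

\begin{dfn}
Let $n\geq 0$. The functor $F$ is \emph{$n$-unipotent} if its image generates $\sD$ as a thick subcategory and $B_F(X,V)$ is $(-n-1)$-truncated for all $X\in\sG$ and all $V\leq 0$. The second condition says that $\cof(V\to GFV)\leq -n-1$. We then give $\Ind\sD$ the $t$-structure generated by $F(\sG)$. We call $F$ \emph{split} if there is an exact functor $P\colon\sD\to\sC$ with $PF\simeq\id$.
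\end{dfn}

\begin{prp}\label{prp:transport}
Let $F\colon\sC\to\sD$ be $n$-unipotent.
\begin{enumerate}[(i)]
\item $F$ is $t$-exact, and $W\leq a$ if and only if $GW\leq a$.
\item If $W\leq a$, then $\cof(FGW\to W)\leq a-n$.
\item Every $W\leq a$ is a sequential colimit of iterated extensions of objects $FV$ with $V\leq a$.
\item If $\sC$ is $d$-regular, then so is $\sD$.
\end{enumerate}
\begin{proof}
The second claim of (i) holds by adjunction. The functor $F$ preserves connective objects by construction, and if $V\leq 0$ then $GFV\leq 0$ by hypothesis. This proves (i), and shows that the objects of $\sD$ are bounded.

Put $W_1=\cof(FGW\to W)$. The composite $GW\to GFGW\to GW$ is the identity, so $GW_1\simeq\Sigma\cof(GW\to GFGW)$, whence (ii). It also follows that $G$ carries $W\to W_1$ to a null map. Iterating gives a sequence $W=W_0\to W_1\to W_2\to\cdots$ of objects $\leq a$. Its colimit is killed by $G$, and so vanishes, since the image of $F$ generates. Thus $W\simeq\colim_k\fib(W\to W_k)$, and these fibers are iterated extensions of the $FGW_i$. This is (iii), and (iv) follows from (iii) and Lemma \ref{lem:approx}.
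\end{proof}
\end{prp}

Write $\sC[t]=\sC\otimes\Perf(\SS[t])$ and $\sC[t^{\pm1}]=\sC\otimes\Perf(\SS[t^{\pm1}])$, where $\SS[t]$ and $\SS[t^{\pm1}]$ are the monoid rings of $\mathbf{N}$ and $\ZZ$. As generators we take the objects induced from $\sG$.

\begin{lem}\label{lem:poly}
If $\sC$ is $d$-regular, then $\sC[t]$ and $\sC[t^{\pm1}]$ are $(d+1)$-regular. If $F$ is $n$-unipotent, then so are $F[t]$ and $F[t^{\pm1}]$.
\begin{proof}
An ind-object $V$ of $\sC[t]$ is $\leq a$ if and only if its underlying object $V_0\in\Ind\sC$ is, and induction is $t$-exact. Since $V$ is the cofiber of an endomorphism of $V_0[t]$, Lemma \ref{lem:approx} gives the first claim. The second follows from the equivalence $B_{F[t]}(X[t],V)\simeq B_F(X,V_0)$. The Laurent case is identical.
\end{proof}
\end{lem}


\section{D\'evissage and localization}

For a localizing invariant $E$ and an exact functor $F$, write $\rho_E(F)$ for the cofiber of $E(F)$. We begin with $K_0$. Call an object of $\Ind\sD$ \emph{induced} if it is equivalent to $FU$ for some $U\in\Ind\sC$. If $F$ is $t$-exact, then truncations of induced objects are induced.

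\begin{lem}\label{lem:induced}
Let $F$ be $m$-unipotent and let $V\leq b$ in $\Ind\sD$. If there is a map $FU\to V$ whose cofiber is $\geq b-m+1$, then $V$ is induced.
\begin{proof}
Let $C$ be the cofiber of the adjoint map $U\to GV$, and put $U'=\fib(GV\to\tau_{\leq b-m}C)$. The given map factors as $FU\to FU'\to FGV\to V$. Let $Q=\cof(FU'\to V)$. It is an extension of $\cof(FGV\to V)$ by $F\tau_{\leq b-m}C$, so $Q\leq b-m$ by Proposition \ref{prp:transport}. It is also the cofiber of a map $F\tau_{>b-m}C\to\cof(FU\to V)$, so $Q\geq b-m+1$. Hence $Q=0$.
\end{proof}
\end{lem}

\begin{prp}\label{prp:K0}
Let $\sC$ be $d$-regular and let $F\colon\sC\to\sD$ be split and $m$-unipotent, with $m\geq\max(1,d-1)$. Then $K_0(\sC)\to K_0(\sD)$ is surjective.
\begin{proof}
Fix $W\in\sD$ and an integer $M$ with $W\leq M$. Suppose that $\tau_{\leq a}W$ is induced for some $a\leq M-d+1$. We claim that there is a $W'\in\sD$ with $W'\leq M$, having the same class as $W$ modulo the image of $K_0(\sC)$, such that $\tau_{\leq a+m}W'$ is induced.

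Write $\tau_{\leq a}W\simeq FU$ with $U\leq a$. By Lemma \ref{lem:approx}, the map $W\to FU$ factors through $F(Z\to U)$ for some compact $Z\leq a+d$. Put $W'=\fib(W\to FZ)$. Then $[W']=[W]-[FZ]$, and $W'\leq M$ because $a+d-1\leq M$. With $J=\fib(Z\to U)$, the octahedral axiom gives a cofiber sequence
\begin{equation*}
F\Omega J\to W'\to\tau_{>a}W.
\end{equation*}
So the composite $F\Omega J\to W'\to\tau_{\leq a+m}W'$ has cofiber $\geq a+1$. Lemma \ref{lem:induced}, with $b=a+m$, proves the claim.

For $a\ll 0$ we have $\tau_{\leq a}W=0$. Since $m\geq 1$, the claim lets us increase $a$ one step at a time until $a=M-d+1$. One more application gives a $W'\leq M$ for which $\tau_{\leq M-d+1+m}W'$ is induced. As $m\geq d-1$, this truncation is $W'$ itself. Thus $W'\simeq FU'$, and $U'\simeq PW'$ is compact.
\end{proof}
\end{prp}

The next proposition shifts the degree. The construction is that of \cite{LT}; compare the deformed tensor algebras of \cite{Ef}.

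\begin{prp}\label{prp:factor}
Let $F\colon\sC\to\sD$ be $n$-unipotent. There are a factorization
\begin{equation*}
\sC\xrightarrow{F'}\sC_1\xrightarrow{F''}\sD
\end{equation*}
of $F$ and a split $(n+1)$-unipotent functor $\Delta\colon\sC\to\sN$ with the following properties.
\begin{enumerate}[(i)]
\item $\rho_E(F')\simeq\Sigma\rho_E(\Delta)$, naturally in the localizing invariant $E$.
\item For $X\in\sC$ and $V\in\Ind\sC$, the map $F'$ on $\map(X,V)$ factors as
\begin{equation*}
\map(X,V)\xrightarrow{F}\map(FX,FV)\xrightarrow{s}\map(F'X,F'V),
\end{equation*}
where $s$ is a section of $F''$.
\item $F'$ is $n$-unipotent and $F''$ is $2n$-unipotent.
\end{enumerate}
\begin{proof}
Let $\sP$ be the stable $\infty$-category of triples $(X,Y,u)$ with $X,Y\in\sC$ and $u\colon FX\to FY$. Its mapping spectra are the pullbacks
\begin{equation*}
\map(X,X')\times_{\map(FX,FY')}\map(Y,Y').
\end{equation*}
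Define functors $\sC\to\sP$ by $\alpha X=\Omega(X,0,0)$, $\beta X=(0,X,0)$, and $\Delta X=(X,X,\id)$. There is a cofiber sequence $\alpha X\to\beta X\to\Delta X$. Writing $B=B_F(X,V)$, the pullback formula gives
\begin{equation}\label{eq:maps}
B_{\Delta}(X,V)\simeq\Omega B,\qquad\map(\Delta X,\beta V)\simeq\Omega B,\qquad\map(\alpha X,\Delta V)\simeq B.
\end{equation}
Let $\sN\subset\sP$ be the thick subcategory generated by the image of $\Delta$. Then $\Delta\colon\sC\to\sN$ is $(n+1)$-unipotent, and it is split by the first projection $P\colon\sP\to\sC$.

Let $q\colon\sP\to\sC_1=\sP/\sN$ be the quotient, and put $F'=q\beta\simeq q\alpha$. Its image generates $\sC_1$, since the images of $\alpha$ and $\beta$ generate $\sP$. The functor $(X,Y,u)\mapsto\cof(u)$ kills $\sN$, so it descends to $F''\colon\sC_1\to\sD$, and $F''F'\simeq F$.

The sequence $\sC\xrightarrow{\beta}\sP\xrightarrow{P}\sC$ is exact. Therefore $\rho_E(F')$, which is the cofiber of $E(\sC)\oplus E(\sN)\to E(\sP)$, is also the cofiber of $P\colon E(\sN)\to E(\sC)$. Since $P\Delta\simeq\id$, this gives (i).

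The functor $\cof(u)$ induces an equivalence $\map(\alpha X,\beta V)\simeq\map(FX,FV)$. Let $s$ be its inverse followed by $q$. Then $s$ is a section of $F''$. Restriction along $\alpha X\to\beta X$ is identified with $F$, and (ii) follows.

For (iii), let $X\in\sG$ and $V\leq 0$. Let $N\in\Ind\sN$ be the image of $\beta V$ under the right adjoint of the inclusion $\Ind\sN\subset\Ind\sP$, so that $\fib(s)\simeq\map(\alpha X,N)$. The second formula in \eqref{eq:maps}, applied to all objects of $\sG$, shows that $N\leq -n-2$. By Proposition \ref{prp:transport}(iii), $N$ is built by extensions and sequential colimits from objects $\Delta V'$ with $V'\leq -n-2$. By the third formula, $\map(\alpha X,\Delta V')$ is $(-2n-3)$-truncated. Hence $\cof(s)$ is $(-2n-2)$-truncated.

Now $B_{F'}(X,V)$ is an extension of $\cof(s)$ by $B$, so $F'$ is $n$-unipotent. Also $B_{F''}(F'X,F'V)\simeq\Sigma\cof(s)$ is $(-2n-1)$-truncated. By Proposition \ref{prp:transport}(iii) for $F'$, the same holds with any $W\leq 0$ in place of $F'V$. So $F''$ is $2n$-unipotent.
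\end{proof}
\end{prp}

\begin{cor}\label{cor:tower}
Let $E$ be a localizing invariant, and fix $d,n\geq 0$ and $j\in\ZZ$. Suppose that $\pi_{j-1}\rho_E$ vanishes on every split $(n+1)$-unipotent functor with $d$-regular source. Then $\pi_j\rho_E$ vanishes on every $n$-unipotent functor $F\colon\sC\to\sD$ with $d$-regular source.
\begin{proof}
Apply Proposition \ref{prp:factor} to $F$, then to $F''$, and so on. This gives a sequence $\sC=\sC_0\to\sC_1\to\sC_2\to\cdots$ over $\sD$. Each $\sC_k$ is $d$-regular by Proposition \ref{prp:transport}(iv), so $\pi_j\rho_E(\sC_k\to\sC_{k+1})=0$ by (i). By (ii), a morphism of $\sC_k$ that vanishes in $\sD$ already vanishes in $\sC_{k+1}$, and a morphism in $\sD$ between objects coming from $\sC_k$ lifts to $\sC_{k+1}$. So $\colim_k\sC_k\to\sD$ is fully faithful. Its image generates, so it is an equivalence, and the result follows.
\end{proof}
\end{cor}

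\begin{thm}\label{thm:dev}
Let $\sC$ be $d$-regular and let $F\colon\sC\to\sD$ be $n$-unipotent. Then $K_j(\sC)\to K_j(\sD)$ is bijective for $j\geq d-n-1$ and injective for $j=d-n-2$.
\begin{proof}
We must show that $\pi_j\rho_K(F)=0$ for $j\geq d-n-1$. First suppose that $F$ is split, $n\geq 1$, and $j\leq 0$. By the fundamental theorem \cite{Sa}, $\Sigma K(\sC)$ is a natural retract of $K(\sC[t^{\pm1}])$. So $\pi_j\rho_K(F)$ is a retract of $\pi_0\rho_K(F[t_1^{\pm1},\dots,t_{-j}^{\pm1}])$. The latter functor is split and $n$-unipotent, with $(d-j)$-regular source, by Lemma \ref{lem:poly}. Since $n\geq d-j-1$, this group vanishes by Proposition \ref{prp:K0}.

The inequality $j\geq d-n-1$ is unchanged when $(j,n)$ is replaced by $(j-1,n+1)$. Corollary \ref{cor:tower} therefore gives the theorem for $j\leq 1$ and all $n\geq 0$, and then for all $j$ by induction.
\end{proof}
\end{thm}

For $d=0$ this is Efimov's coconnectivity estimate for small categories. We can now prove the localization theorem. The first map in \eqref{eq:main} is induced by restriction along $\Lambda\to H\pi_0\Lambda$.

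\begin{thm}\label{thm:loc}
Let $\Lambda$ be a connective $E_1$ ring such that $H\pi_0\Lambda$ is a perfect left $\Lambda$-module and $\pi_0\Lambda$ is $d$-regular. Let $n\geq 1$ be such that $\pi_i\Lambda=0$ for $0<i<n$. Let $L$ be the finite localization away from the truncated perfect modules. Then
\begin{equation*}
K(\pi_0\Lambda)\to\fib\bigl(K(\Lambda)\to K(L\Lambda)\bigr)
\end{equation*}
is bijective on $\pi_j$ for $j\geq d-n-1$ and injective for $j=d-n-2$. In particular, \eqref{eq:main} is a fiber sequence of infinite loop spaces if $d\leq n+1$.
\begin{proof}
Write $R=H\pi_0\Lambda$ and $I=\tau_{\geq 1}\Lambda$, and let $\sD\subset\Perf(\Lambda)$ consist of the truncated modules. The sequence $\sD\to\Perf(\Lambda)\to\Perf(L\Lambda)$ is exact, so the fiber in question is $K(\sD)$. By Theorem \ref{thm:dev}, it is enough to show that the restriction functor $F\colon\Perf(R)\to\sD$ is $n$-unipotent.

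Let $M\in\sD$, and put $M_k=I^{\wedge_{\Lambda}k}\wedge_{\Lambda}M$. These modules are perfect, because $I$ is a perfect left module. Hence $\cof(M_{k+1}\to M_k)\simeq R\wedge_{\Lambda}M_k$ lies in the image of $F$. The connectivity of $M_k$ tends to infinity and $M$ is truncated, so $M_k\to M$ is null for large $k$. Then $M$ is a retract of the cofiber of this map, and so the image of $F$ generates $\sD$.

For an $R$-module $V$ we have $\map_{\Lambda}(R,V)\simeq\map_R(R\wedge_{\Lambda}R,V)$. Thus $B_F(R,V)\simeq\map_R(J,V)$, where $J=\fib(R\wedge_{\Lambda}R\to R)$. As a spectrum, $J\simeq\Sigma I\wedge_{\Lambda}R$, which is $(n+1)$-connective. So $B_F(R,V)$ is $(-n-1)$-truncated when $V\leq 0$.
\end{proof}
\end{thm}

The case $n=0$ of Theorem \ref{thm:dev} gives a vanishing theorem for Nil groups. For regular coherent rings it goes back to Waldhausen \cite{Wa}.

\begin{cor}\label{cor:nil}
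Let $R$ be a $d$-regular ring, and let $S$ be a bimodule that is flat as a right module, with tensor algebra $T_RS$. Then $K_j(R)\to K_j(T_RS)$ is bijective for $j\geq d$. In particular $\NK_j(R)=0$ for $j\geq d$.
\begin{proof}
The cofiber of the split injection $K(R)\to K(T_RS)$ is the suspension of the cofiber of $K(R)\to K(R\oplus\Omega S)$, where $R\oplus\Omega S$ is the trivial square-zero extension \cite{LT2}. Base change along $R\to R\oplus\Omega S$ is $0$-unipotent, since $S$ is flat.
\end{proof}
\end{cor}


\section{A localization sequence for homotopy $K$-theory}

As in \cite{Ef}, let $\KH(\sC)$ be the realization of the simplicial spectrum $[p]\mapsto K(\sC[t_1,\dots,t_p])$. It is a localizing invariant, and $\KH(\sC)\simeq\KH(\sC[t])$. The argument of this section is Efimov's, with Theorem \ref{thm:dev} in place of his estimate.

For a localizing invariant $E$, put $NE(\sC)=\fib(\ev_0\colon E(\sC[t])\to E(\sC))$, and define localizing invariants $K^{(k)}$ by
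\begin{equation*}
K^{(0)}=K,\qquad K^{(k+1)}=\cof\bigl(\ev_1\colon NK^{(k)}\to K^{(k)}\bigr).
\end{equation*}
Write $\rho_k$ for $\rho_{K^{(k)}}$.

\begin{lem}\label{lem:free}
A split $m$-unipotent functor $\Delta\colon\sC\to\sN$ factors as an $m$-unipotent functor $\Delta'\colon\sC\to\sT$ followed by a $2m$-unipotent functor $\Delta''\colon\sT\to\sN$, in such a way that each map $\rho_k(\Delta')\to\rho_{k+1}(\Delta')$ is zero on homotopy groups.
\begin{proof}
By the Barr--Beck--Lurie theorem, $\Ind\sN$ is the $\infty$-category of modules over a colimit-preserving monad $S$ on $\Ind\sC$. The splitting gives a decomposition of functors $S\simeq\id\oplus M$, and $MV\leq a-m-1$ whenever $V\leq a$. Let $T=\bigoplus_{i\geq 0}M^i$ be the free monad on $M$, and let $\sT$ consist of the compact $T$-modules. The maps $\id\to T\to S$ give the factorization, and $\Delta'$ is $m$-unipotent. The cofiber of $T\to S$ is $\Sigma\bigoplus_{i\geq 2}M^i$, which carries objects $\leq 0$ to objects $\leq -2m-1$. By Proposition \ref{prp:transport}(iii), $\Delta''$ is $2m$-unipotent.

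The augmentation $T\to\id$ gives a retraction $P$ of $\Delta'$, and $\rho_k(\Delta')\simeq\fib K^{(k)}(P)$. The map of monads $T\to T\otimes\SS[t]$ that multiplies $M$ by $t$ gives a functor $h\colon\sT\to\sT[t]$ with $\ev_1h\simeq\id$ and $\ev_0h\simeq\Delta'P$. If $\xi\in\pi_{\ast}K^{(k)}(\sT)$ is killed by $P$, then $h\xi$ lies in $\pi_{\ast}NK^{(k)}(\sT)$ and $\ev_1h\xi=\xi$. So $\xi$ dies in $K^{(k+1)}(\sT)$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:KH}
If $\sC$ is $d$-regular for some $d$ and $F\colon\sC\to\sD$ is $n$-unipotent for some $n\geq 0$, then $\KH(F)$ is an equivalence.
\begin{proof}
By Corollary \ref{cor:tower} we may assume that $n\geq 1$. We show by induction on $r\geq 0$, for all $d$, $n$, $k$ and $F$ at once, that
\begin{equation}\label{eq:dies}
\pi_c\rho_k(F)\to\pi_c\rho_{k+2^r-1}(F)\quad\text{is zero if}\quad c\geq d+2k-2^rn-1.
\end{equation}
For $r=0$ this asserts that $\pi_c\rho_k(F)=0$. That follows from Theorem \ref{thm:dev} and Lemma \ref{lem:poly} by induction on $k$, because $\rho_{k+1}(F)$ is the cofiber of a map from a retract of $\rho_k(F[t])$ to $\rho_k(F)$.

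Assume \eqref{eq:dies} for $r$, put $l=2^r-1$, and let $\xi\in\pi_c\rho_k(F)$ with $c\geq d+2k-2^{r+1}n-1$. Use the notation of Proposition \ref{prp:factor} and Lemma \ref{lem:free}, with $m=n+1$. All the functors involved have $d$-regular source. Since $F''$ is $2n$-unipotent, $\xi$ dies in $\rho_{k+l}(F'')$. So its image in $\rho_{k+l}(F)$ comes from a class
\begin{equation*}
\xi'\in\pi_c\rho_{k+l}(F')\cong\pi_{c-1}\rho_{k+l}(\Delta).
\end{equation*}
Since $\Delta''$ is $(2n+2)$-unipotent and $c-1\geq d+2(k+l)-2^r(2n+2)-1$, the class $\xi'$ dies in $\rho_{k+2l}(\Delta'')$. So its image in $\rho_{k+2l}(\Delta)$ comes from $\rho_{k+2l}(\Delta')$, and dies at the next stage by Lemma \ref{lem:free}. As $2l+1=2^{r+1}-1$, the induction is complete.

Letting $r$ grow gives $\colim_k\rho_k(F)=0$. The same holds for each $F[t_1,\dots,t_p]$, by Lemma \ref{lem:poly}. Since $N\KH=0$, induction on $k$ shows that $K\to K^{(k)}$ becomes an equivalence after realizing over $[p]$. Hence $\rho_{\KH}(F)$ is the realization of $[p]\mapsto\colim_k\rho_k(F[t_1,\dots,t_p])$, which is zero.
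\end{proof}
\end{thm}

Applying this to the functor in the proof of Theorem \ref{thm:loc} gives the following.

\begin{cor}\label{cor:KH}
Let $\Lambda$ be a connective $E_1$ ring such that $H\pi_0\Lambda$ is a perfect left $\Lambda$-module and $\pi_0\Lambda$ is $d$-regular for some $d$. Then there is a fiber sequence of spectra
\begin{equation*}
\KH(\pi_0\Lambda)\to\KH(\Lambda)\to\KH(L\Lambda).
\end{equation*}
\end{cor}


\section{Localization sequences for group rings}

Say that \eqref{eq:main} is \emph{exact in degrees $\geq a$} if the map of Theorem \ref{thm:loc} is bijective on $\pi_j$ for $j\geq a$ and injective for $j=a-1$. For a group $\Gamma$, write $\Lambda[\Gamma]=\Lambda\wedge\Gamma_+$. Barwick and Lawson \cite[\S\S 3--5]{BL} show that $H\pi_0\Lambda$ is perfect when $\Lambda$ is $\ko$, $\tmf$, or a truncated Brown--Peterson spectrum $\BP{m}$ with an $E_1$ $MU$-algebra structure. They identify $L\Lambda$ with $\KO$, with $\TMF$, and with the localization $\BP{m}^{\ast}$ away from $(v_1,\dots,v_m)$, respectively.

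\begin{cor}
Let $\Gamma$ be a group of homological dimension $c<\infty$. The sequences
\begin{gather*}
K(\ZZ[\Gamma])\to K(\ko[\Gamma])\to K(\KO[\Gamma]),\\
K(\ZZ[\Gamma])\to K(\tmf[\Gamma])\to K(\TMF[\Gamma])
\end{gather*}
are exact in degrees $\geq c-2$, and the sequence
\begin{equation*}
K(\ZZ_{(p)}[\Gamma])\to K(\BP{m}[\Gamma])\to K(\BP{m}^{\ast}[\Gamma])
\end{equation*}
is exact in degrees $\geq c-2p+1$. Moreover $\NK_j(\ZZ[\Gamma])=0$ for $j\geq c$.
\begin{proof}
In each case $H\pi_0(\Lambda[\Gamma])$ is induced from $H\pi_0\Lambda$, so it is perfect. By the proof of Theorem \ref{thm:loc} it generates the truncated perfect modules, so $L(\Lambda[\Gamma])\simeq(L\Lambda)[\Gamma]$. The ring $\pi_0\Lambda[\Gamma]$ is $c$-regular by Proposition \ref{prp:rings}(iii). Apply Theorem \ref{thm:loc} with $n=1$ or $n=2p-2$, and Corollary \ref{cor:nil}.
\end{proof}
\end{cor}

In particular, the third sequence is a fiber sequence of infinite loop spaces once $2p>c$. No finiteness property of $\Gamma$ beyond its dimension, and no case of the Farrell--Jones conjecture, is assumed.


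\section{The range is optimal}

The examples come from a hypersurface singularity. Its singularity category is $2$-periodic, which lets us move a class from a range where the trace detects it into the degree we want.

\begin{nul}\label{nul:nil}
For an exact endofunctor $\Phi$ of $\sC$, consider the stable $\infty$-category of pairs $(X,x\colon X\to\Phi X)$. Let $\Nil(\sC,\Phi)$ be the thick subcategory generated by the pairs $(X,0)$. We have
\begin{equation*}
\map((X,0),(Y,0))\simeq\map(X,Y)\oplus\Omega\map(X,\Phi Y).
\end{equation*}
This shows that $\Nil(\sC,\Sigma^m)\simeq\sC\otimes\Nil(\Perf(\SS),\Sigma^m)$ for every $m\in\ZZ$. So
\begin{equation*}
\Kt(\sC;m)=\fib\bigl(K(\Nil(\sC,\Sigma^m))\to K(\sC)\bigr)
\end{equation*}
is a localizing invariant of $\sC$. It is also the cofiber of the map on $K$-theory induced by $X\mapsto(X,0)$. For $m=-n\leq 0$, the same formula shows that this functor is $n$-unipotent.

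Sending a morphism $f\colon(X,x)\to(Y,y)$ to $y\circ f$ is a map of bimodules. It induces a map $\THH(\Nil(\sC,\Phi))\to\THH(\sC;\Phi)$, natural in the pair $(\sC,\Phi)$. Composing with the Dennis trace \cite{BGT} gives a natural transformation
\begin{equation*}
\tau\colon\Kt(\sC;m)\to\THH(\sC;\Sigma^m)\simeq\Sigma^m\THH(\sC),
\end{equation*}
as in \cite{DM}. On the space of objects, it sends $(X,x)$ to the class of $x$.

Let $C$ be a commutative ring and let $m\geq 1$. The space of maps $x\colon C\to\Sigma^mC$ of $C$-modules is connected, with $\pi_m=C$. The assignment $x\mapsto(C,x)$ therefore gives a homomorphism $C\to\pi_m\Kt(\Perf(C);m)$. Its composite with $\tau$ is the identity of $C=\pi_0\THH(C)$.
\end{nul}

Fix $n\geq 0$, and put $m=n+2$ and $r=2n+3$. Let
\begin{equation*}
A=\QQ[z_0,\dots,z_{r+1}]/(z_0^{r+2}+\dots+z_{r+1}^{r+2}).
\end{equation*}
Let $\sB$ be the bounded derived $\infty$-category of finitely generated $A$-modules, and let $\sS=\sB/\Perf(A)$.

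\begin{prp}\label{prp:eta}
There is a class $\eta\in\pi_{-n-1}\Kt(\sS;-n)$ whose trace $\tau(\eta)\in\pi_{-1}\THH(\sS)$ is nonzero.
\begin{proof}
The projective hypersurface $X=\operatorname{Proj}A$ is smooth of dimension $r$, and $H^r(X,\sO)\neq 0$. It is covered by the $r+1$ affine opens $z_i\neq 0$ with $0\leq i\leq r$. Let $\Spec C$ be their intersection, and choose $b\in C$ representing a nonzero \v{C}ech class in $H^r(X,\sO)$. For any localizing invariant $E$, Zariski descent \cite{TT} provides a natural boundary map $\Omega^rE(C)\to E(X)$. Applying it to the lift of $b$ from \ref{nul:nil}, we get a class
\begin{equation*}
\eta_0\in\pi_{m-r}\Kt(\Perf(X);m).
\end{equation*}
Its trace maps to the class of $b$ under $\pi_{-r}\THH(X)\to H^r(X,\sO)$.

The blowup of $\Spec A$ at the origin is a line bundle over $X$. Pulling back to it and pushing forward to $\Spec A$ gives a functor $\Perf(X)\to\sB$. Let $U$ be the complement of the origin, which is regular. The composite $\Perf(X)\to\sB\to\Perf(U)$ is pullback along $U\to X$, and
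\begin{equation*}
H^r(X,\sO)\to H^r(U,\sO)=\bigoplus_{i\in\ZZ}H^r(X,\sO(i))
\end{equation*}
is injective. So the image of $\tau(\eta_0)$ in $\pi_{-r}\THH(\sB)$ is nonzero. It stays nonzero in $\pi_{-r}\THH(\sS)$, because $\THH(A)$ is connective. Since $m-r=-n-1$, we have found a class in $\pi_{-n-1}\Kt(\sS;m)$ with nonzero trace.

Finally we use Eisenbud's periodicity \cite{Ei}. With $A'=\QQ[z_0,\dots,z_{r+1}]$, there is a natural cofiber sequence $A\wedge_{A'}M\to M\to\Sigma^2M$ for $M\in\sB$. Its first term is perfect, as $A'$ is regular. So $\id\simeq\Sigma^2$ as endofunctors of $\sS$, and hence $\Sigma^m\simeq\Sigma^{-n}$. This equivalence identifies $\Kt(\sS;m)$ with $\Kt(\sS;-n)$, compatibly with the traces.
\end{proof}
\end{prp}

We now pass to Auslander's ring of all modules. Choose one finitely generated $A$-module from each isomorphism class. Let $R_0=\bigoplus_{M,N}\Hom_A(M,N)$, with product given by composition in diagrammatic order, and let $R=\QQ\oplus R_0$ be its unitalization. This is a countable ring. Write $e_M\in R$ for the identity of $M$.

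\begin{thm}\label{thm:example}
The ring $R$ is left coherent, and its finitely presented left modules have projective dimension $\leq 2$. Moreover $\pi_{-n-2}\Kt(\Perf(R);-n)\neq 0$.
\begin{proof}
The functor $N\mapsto Re_N=\bigoplus_M\Hom_A(M,N)$ embeds finitely generated $A$-modules fully faithfully in finitely generated projective $R$-modules, and it preserves kernels. A matrix over $R$ has entries in $eR_0e\oplus\QQ(1-e)$ for some finite sum $e$ of the $e_M$. The corresponding map of free modules is thus the sum of a map coming from $A$-modules and a rational matrix acting on copies of $R(1-e)$. Its kernel is finitely generated and projective, which proves the first sentence.

Let $\sM\subset\Perf(R)$ be the thick subcategory generated by the $Re_M$. It is the $\infty$-category of bounded complexes of finitely generated $A$-modules up to chain homotopy. Since $R_0=\bigoplus_MRe_M$ and $R/R_0=\QQ$ is killed by every $e_M$, the quotient $\Perf(R)/\sM$ is $\Perf(\QQ)$. The unit $\QQ\to R$ splits the quotient functor. So $\Kt(\sM;-n)$ is a retract of $\Kt(\Perf(R);-n)$, and it suffices to treat $\sM$.

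With $\sQ=\sM/\Perf(A)$, there is a map of exact sequences
\begin{equation*}
\begin{array}{ccccc}
\Perf(A)&\to&\sM&\to&\sQ\\
\|&&\downarrow&&\downarrow\\
\Perf(A)&\to&\sB&\to&\sS.
\end{array}
\end{equation*}
Write $E=\Kt(-;-n)$, and suppose that $\pi_{-n-2}E(\sM)=0$. Then the boundary $\partial\eta\in\pi_{-n-2}E(\Perf(A))$ of the class in Proposition \ref{prp:eta} is also the boundary of some $\eta'\in\pi_{-n-1}E(\sQ)$. Now $\sB$ is $0$-regular, so $\pi_{-n-1}E(\sB)=0$ by Theorem \ref{thm:dev}. Hence $\partial$ is injective on $\pi_{-n-1}E(\sS)$, and $\eta'$ maps to $\eta$. It follows that $\tau(\eta)$ comes from $\pi_{-1}\THH(\sQ)$.

But $\THH(\sM)$ is the topological Hochschild homology of an ordinary additive category, so it is connective, as is $\THH(A)$. The cofiber $\THH(\sQ)$ is then connective too. This contradicts $\tau(\eta)\neq 0$.
\end{proof}
\end{thm}

For $d\geq 0$, put $R_{n,d}=R[\ZZ^d]$. This ring is $d$-regular by Proposition \ref{prp:rings}(iii). It has weak global dimension $\leq d+2$, and being countable it has finite global dimension \cite{Je}. By the fundamental theorem,
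\begin{equation}\label{eq:nonzero}
\pi_{d-n-2}\Kt(\Perf(R_{n,d});-n)\neq 0.
\end{equation}

\begin{cor}\label{cor:sharp}
Let $d\geq 0$ and $n\geq 1$, and let $\Lambda=HR_{n,d}\wedge\SS[x]$, where $\SS[x]$ is the free $E_1$ ring on a class of degree $n$. Then $\Lambda$ satisfies the hypotheses of Theorem \ref{thm:loc}, and the map of that theorem is not surjective on $\pi_{d-n-2}$. In particular \eqref{eq:main} need not be a fiber sequence of spectra when $\pi_0\Lambda$ is regular coherent, and need not be a fiber sequence of spaces when $\pi_0\Lambda$ has finite global dimension.
\begin{proof}
We have $\pi_{\ast}\Lambda=R_{n,d}[x]$, and $H\pi_0\Lambda=\Lambda/x$ is perfect. A $\Lambda$-module is an $R_{n,d}$-module $X$ with a map $X\to\Sigma^{-n}X$. The truncated perfect modules are generated by $H\pi_0\Lambda$, so they form $\Nil(\Perf(R_{n,d}),\Sigma^{-n})$. The cokernel of the map in question is therefore the group \eqref{eq:nonzero}. For the last sentence, take $d=0$ and $d=n+2$.
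\end{proof}
\end{cor}

\begin{nul}
For $n=0$, the group $\pi_j\Kt(\Perf(R);0)$ is the reduced Nil group in degree $j$, which is $\NK_{j+1}(R)$. So \eqref{eq:nonzero} says that $\NK_{d-1}(R_{0,d})\neq 0$, and Corollary \ref{cor:nil} is optimal as well.

Vogel's conjecture, as stated in \cite[\S 4]{Bihler}, predicts that the reduced Nil groups of a flat bimodule vanish in all degrees $\geq 0$ over any ring that is regular in his sense. That class contains all rings of finite weak global dimension. Since $\NK_1(R_{0,2})\neq 0$, the ring $R_{0,2}$ is a counterexample, with the ring itself as the bimodule.

These rings are not commutative, and we do not know whether the range in Theorem \ref{thm:loc} can be improved when $\pi_0\Lambda$ is commutative. Also, optimality is in terms of $d$: we do not claim that the resulting bound in terms of weak global dimension is best possible.
\end{nul}

\begin{thebibliography}{AGH19}

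\bibitem[AGH19]{AGH}
B.~Antieau, D.~Gepner, and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. \textbf{216} (2019), 241--300.

\bibitem[Bar15]{heart}
C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem[BL14]{BL}
C.~Barwick and T.~Lawson, \emph{Regularity of structured ring spectra and localization in $K$-theory}, arXiv:1402.6038.

\bibitem[Bih06]{Bihler}
F.~Bihler, \emph{Vogel's notion of regularity for non-coherent rings}, arXiv:math/0612569.

\bibitem[BGT13]{BGT}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[BM08]{BM}
A.~J. Blumberg and M.~A. Mandell, \emph{The localization sequence for the algebraic $K$-theory of topological $K$-theory}, Acta Math. \textbf{200} (2008), 155--179.

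\bibitem[BuL23]{BuLe}
R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular coconnective algebras}, Selecta Math. \textbf{29} (2023); arXiv:2112.14723.

\bibitem[DM94]{DM}
B.~I. Dundas and R.~McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. \textbf{140} (1994), 685--701.

\bibitem[Efi26]{Ef}
A.~I. Efimov, \emph{Theorem of the heart for Weibel's homotopy $K$-theory}, arXiv:2603.08653.

\bibitem[Eis80]{Ei}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Jen66]{Je}
C.~U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem[LT19]{LT}
M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. \textbf{190} (2019), 877--930.

\bibitem[LT23]{LT2}
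M.~Land and G.~Tamme, \emph{$K$-theory and pushouts}, arXiv:2304.12812.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Qui73]{quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math., vol. 341, Springer, 1973, pp.~85--147.

\bibitem[Sau23]{Sa}
V.~Saunier, \emph{The fundamental theorem of localizing invariants}, Ann. $K$-Theory \textbf{8} (2023).

\bibitem[TT90]{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, pp.~247--435.

\bibitem[Wal78]{Wa}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. \textbf{108} (1978), 135--256.

\end{thebibliography}

\end{document}
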